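\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem*{mncor}{Mean Norm/Width Corollary}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\widetilde{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Dual Mixed Volumes and Cubical Sections]
{Dual Mixed Volumes of Isotropic Bodies and Cubical Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the dual mixed-volumes of an isotropic convex body against
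an arbitrary symmetric convex body $L$ with those of a Euclidean ball.
The discrepancy is governed by the largest dimension $m$ of a section
of $L$ which is $2$-isomorphic to a cube. In particular, the expected
$L$-norms of an isotropic log-concave vector and of a standard Gaussian
agree to within a factor of $C\sqrt{1+\log m}$. For every normed space,
this is optimal in both directions. The comparison extends to
small-ball probabilities and to all moments of order $p>-n$. It follows
that the unit-ball of a space of finite cotype has bounded mean-norm in
isotropic position. This generalizes E.~Milman's estimates for
subspaces of $L_p$ and spaces of type 2, and strengthens the recent
$\sqrt{\log n}$ estimates for general norms.
\end{abstract}

\maketitle

\section{Introduction}

This note determines how well a norm can distinguish an isotropic
convex body from a Euclidean ball of the same volume.

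All convex bodies below are centrally symmetric. Such a body
$K\subset\Real^n$ is called isotropic if the covariance matrix of its
uniform probability measure is scalar. When $\Vol(K)=1$, this matrix is
$L_K^2\Id$, where $L_K$ is the isotropic constant. Write $D_n$ for the
Euclidean unit ball and $\sigma$ for the uniform probability measure on
$S^{n-1}$. For $p\neq0$, the $p$-th mean-norm and Lutwak's dual
mixed-volume of order $-p$ are:
\[
M_p(L)=\Big(\int_{S^{n-1}}\norm{x}_L^p\,d\sigma\Big)^{1/p},\qquad
\V_{-p}(L,K)=\frac1n\int_{S^{n-1}}\norm{x}_L^{p}\norm{x}_K^{-n-p}dx .
\]
We set $M=M_1$ and $M^*(K)=M(K^\circ)$. Given an isotropic $K$, let $D$
be the centered Euclidean ball of the same volume, and denote:
\[
R_p(L,K)=\bigg(\frac{\V_{-p}(L,K)}{\V_{-p}(L,D)}\bigg)^{1/p}.
\]
Our starting point is the following result
\cite[Theorems 1, 1' and 4.1]{EM}. Here $SL_p^n$ is the class of
unit-balls of $n$-dimensional subspaces of $L_p$,
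$p_0=\max(1,\min(p,n))$, and $T_2(X_K)$ is the type-2 constant of
$X_K=(\Real^n,\norm{\cdot}_K)$.

\medskip
\noindent\textbf{Theorem (E.~Milman).} \emph{Let $K$ be isotropic with
$\Vol(K)=\Vol(D_n)$, and let $L\in SL_p^n$, $p>0$. Then
$c/\sqrt{p_0}\le R_p(L,K)/L_K\le C\sqrt{p_0}$. If $K\subset L$, then
$L_K\le C\sqrt{p_0}/M_p(L)$. In addition, $L_K\le CT_2(X_K)/M_2(K)$.}
\medskip

An analogue for $p=-k$ is proved in \cite[Theorem 5.1]{EM} when $L$ is
a $k$-Busemann-Petty body. Klartag and Lehec \cite{KL}, using a bound
of Guan, have since shown that $L_K\simeq1$. These results should
therefore now be read as dimension-free estimates on $R_p$ and $M_p$,
for special classes of bodies. For a general norm, the best available
estimate depends on the dimension: if $X$ is an isotropic log-concave
vector and $G$ is a standard Gaussian in $\Real^n$, $n\ge2$, then:
\begin{equation}\label{eq:known}
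\frac{c}{\sqrt{\log n}}\,\E\norm{G}\le\E\norm{X}
\le C\sqrt{\log n}\;\E\norm{G}.
\end{equation}
The upper bound is due to Eldan and Lehec \cite{EL} and the lower one
to Bizeul and Klartag \cite{BK}, both combined with the third moment
estimate of \cite{CK,Let}; see \cite[Theorem 1.2]{Biz}. Consequently
$M(K),M^*(K)\le C\sqrt{\log n}$ for $K$ as above \cite{BK,Biz}.
Paouris and Pathak \cite{PP} obtained the same bounds in Bobkov's
position, together with bounds of order $\sqrt{\log(en/k)}$ on the
quermassintegrals.

We will see that a single parameter is responsible for both Milman's
theorem and (\ref{eq:known}). Let $m(L)$ be the largest $m$ for which
there exist $u_1,\ldots,u_m\in\Real^n$ with:
\begin{equation}\label{eq:cube}
\max_i|a_i|\le\Big\Vert\sum_{i=1}^m a_iu_i\Big\Vert_L\le2\max_i|a_i|
\qquad\forall a\in\Real^m .
\end{equation}
Define $\lambda(L)=1+\log m(L)$ and:
\[
\lambda_p(L)=\begin{cases}
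\lambda(L)+\min(p,n) & p>0,\\
\min\big(\lambda(L),\log(en/|p|)\big) & -n\le p<0.\end{cases}
\]

\begin{main}\label{thm:1}
Let $K$ be an isotropic convex body in $\Real^n$. Then for any convex
body $L$ and any $p>-n$, $p\ne0$:
\[
\frac{c}{\sqrt{\lambda_p(L)}}\le R_p(L,K)\le C\sqrt{\lambda_p(L)} .
\]
In particular, if $\Vol(K)=\Vol(D_n)$ and $K\subset L$, then
$M_p(L)\le C\sqrt{\lambda_p(L)}$.
\end{main}

To compare with the earlier results, note the following elementary
bounds (see Section \ref{sec:app}), in which $C_q$ is the cotype-$q$
constant:
\begin{equation}\label{eq:lambda}
\lambda(L)\le\min\big\{\log(en),\ 1+q\log(2C_q(X_L)),\
CT_2(X_L)^2\big\}.
\end{equation}
The second gives $\lambda_p(L)\le Cp_0$ for $L\in SL_p^n$ and $p\ge1$.
So Theorem \ref{thm:1} contains Milman's theorem for $p\ge1$ as well as
his type-2 estimate, while assuming nothing on $L$ besides convexity.
The non-convex bodies $L$ allowed in \cite{EM}, and the estimate
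specific to $k$-Busemann-Petty bodies, are not covered. Also, the bound
$L_K\le C$ is an input for us, and we do not reprove it.

Theorem \ref{thm:1} follows from two statements on measures. The first
removes the dimension from (\ref{eq:known}).

\begin{main}\label{thm:2}
For any isotropic log-concave vector $X$ and any convex body $L$ in
$\Real^n$:
\[
\frac{c}{\sqrt{\lambda(L)}}\,\E\norm{G}_L\le\E\norm{X}_L
\le C\sqrt{\lambda(L)}\;\E\norm{G}_L .
\]
\end{main}

When the coordinates of $X$ are independent, a dimension-free
comparison under finite cotype is a classical theorem of Maurey and
Pisier \cite{MP}; for unconditional $X$ see Lata{\l}a \cite{Lat}.
Theorem \ref{thm:2} requires no independence or symmetry of $X$. The
second statement handles the negative values of $p$. Let $\gamma$
denote the law of $G$.

\begin{main}\label{thm:3}
Let $\mu$ be an even isotropic log-concave probability measure and $L$
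a convex body in $\Real^n$. Then for any $1\le k\le n$, with
$s=C\sqrt{\lambda_{-k}(L)}$:
\[
\mu(L)\le e^{Ck}\gamma(sL),\qquad \gamma(L)\le e^{Ck}\mu(sL).
\]
\end{main}

For $k=1$, this compares arbitrarily small probabilities up to a
universal factor, after a dilation by $C\sqrt{\lambda(L)}$. For $k=n$,
letting $L$ shrink to the origin gives back the boundedness of the
isotropic constant.

Neither inequality in Theorem \ref{thm:1} can be improved, and for
$p\ge-1/2$ this is so in each individual normed space. The case $p=1$
shows the same for Theorem \ref{thm:2}. Let $B_q^n$ denote the
unit-ball of $\ell_q^n$.

\begin{main}\label{thm:4}
For any convex body $L$ and $p\ge-1/2$, $p\neq0$, there is a linear
image $L'$ of $L$ such that:
\[
R_p(L',B_\infty^n)\le C/\sqrt{\lambda_p(L)},\qquad
R_p(L',B_1^n)\ge c\sqrt{\lambda_p(L)} .
\]
For $-n<p\le-1/2$, the same holds with $L'=L=B_q^n$, for every
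$1\le q\le\infty$.
\end{main}

The geometric consequence most worth recording is the following.

\begin{mncor}
Let $K$ be an isotropic convex body with $\Vol(K)=\Vol(D_n)$. Then:
\[
M(K)\le C\sqrt{\lambda(K)},\qquad M^*(K)\le C\sqrt{\lambda(K^\circ)} .
\]
In particular, $M(K)\le C\sqrt{q\log(2C_q(X_K))}$ for any $q\ge2$.
\end{mncor}

The logarithm in (\ref{eq:known}) is the price of controlling all
eigenvalues of a certain random matrix simultaneously. We allow
exceptional eigenvalues, and only ask that the exceptional subspace be
nearly orthogonal, on average, to each fixed vector. In Section
\ref{sec:contr} we show that such a random subspace carries a small
part of the Gaussian mean, unless $L$ has large cubical sections.
Theorem \ref{thm:2} is deduced in Section \ref{sec:mean} and Theorem
\ref{thm:3} in Section \ref{sec:small}. Theorems \ref{thm:1} and
\ref{thm:4} are proved in Section \ref{sec:dmv}, and applications are
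given in Section \ref{sec:app}.

\section{Definitions and Notations}\label{sec:def}

The letters $c,C,C_0,C_1$ stand for positive universal constants, of
which $c,C$ may change between occurrences, and $\simeq$ means
equivalence up to such constants. Symmetric matrices are ordered as
quadratic forms. A random vector is log-concave if it has a log-concave
density, and isotropic if it is centered with covariance $\Id$. We
write $\gamma_\Sigma$ for the centered Gaussian measure with covariance
$\Sigma$, $\gamma_H$ for the standard Gaussian measure on a subspace
$H$, and $P_H$ for the orthogonal projection onto $H$. Independent
random signs are denoted by $\eps_i$, and
$b(L)=\max_{S^{n-1}}\norm{\cdot}_L$.

We rely on two recent theorems. The first is the Kannan-Lov\'asz-Simonovits
conjecture, proved in the preprint of Bizeul, Klartag and Lehec
\cite[Theorem 1.1]{BKL} using a criterion of Song and Zhang (see also
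\cite{BaKa}). There is a universal $C_P\ge1$ such that for any
isotropic log-concave $X$ and locally Lipschitz $f$:
\begin{equation}\label{eq:KLS}
\Var f(X)\le C_P\,\E|\nabla f(X)|^2 .
\end{equation}
The second is the slicing theorem \cite{KL}: the density of any even
isotropic log-concave measure on $\Real^d$ is bounded by $C_0^d$. In
the other direction, since Gaussians maximize entropy, any probability
density $f$ on $\Real^d$ with covariance $\Sigma$ satisfies:
\begin{equation}\label{eq:ent}
\sup f\ge(2\pi e)^{-d/2}(\det\Sigma)^{-1/2}.
\end{equation}

We use Anderson's inequality freely: $\mu(y+L)\le\mu(L)$ for even
log-concave $\mu$, and hence $\gamma_\Sigma(L)$ decreases with
$\Sigma$. Comparing densities, we also have:
\begin{equation}\label{eq:dens}
\gamma\ge(\det\Sigma)^{1/2}\gamma_\Sigma\qquad\text{if } 0<\Sigma\le\Id .
\end{equation}

The next two lemmas are known. The first is the martingale comparison
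underlying \cite{EL,BK,PP}, and the second is Talagrand's argument for
the dual Sudakov inequality (see \cite{LT}).

\begin{lem}\label{lem:mart}
Let $Z=\int_0^\tau\Gamma_t\,dW_t$, where $W$ is a standard Brownian
motion in $\Real^d$ and $\Gamma$ is a bounded progressively measurable
$n\times d$ matrix process. Let $f$ be a seminorm on $\Real^n$. If
always $\Gamma_t\Gamma_t^*\le\Id$, then
$\E f(Z)\le\sqrt\tau\,\E f(G)$. If always $\Gamma_t\Gamma_t^*\ge\Id$,
the reverse inequality holds.
\end{lem}
\begin{proof}
The function $u(t,x)=\E f(x+\sqrt{\tau-t}\,G)$ is convex and Lipschitz
in $x$, and smooth for $t<\tau$. By It\^o's formula, the drift of
$u(t,\int_0^t\Gamma\,dW)$ is
$\frac12\tr(\nabla^2u\,(\Gamma_t\Gamma_t^*-\Id))$, which has the
required sign.
\end{proof}

\begin{lem}\label{lem:cover}
For any convex body $U$, the ball $rD_n$ may be covered by at most
$e^{r^2/2}/\gamma(U)$ translates of $2U$.
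\end{lem}
\begin{proof}
Take a maximal set of points $y_i\in rD_n$ for which the sets $y_i+U$
are disjoint. The sets $y_i+2U$ cover $rD_n$, and by the symmetry of
$U$, $\gamma(y_i+U)\ge e^{-|y_i|^2/2}\gamma(U)$.
\end{proof}

\section{Combining Random Contractions with Cotype}\label{sec:contr}

\noindent\textbf{Definition.} For a convex body $L$ and $\eta>0$, let:
\[
\phi_L(\eta)=\sup\big\{\E\norm{AG}_L\ \big|\ AA^*\le\Id
\text{ a.s.},\ \ \E AA^*\le\eta\,\Id\big\},
\]
where $A$ ranges over random $n\times n$ matrices independent of $G$.
\medskip

The expected norm of a centered Gaussian increases with its covariance,
and $\E|AG|^2\le n\eta$. Therefore:
\begin{equation}\label{eq:trivial}
\phi_L(\eta)\le\min\big(\E\norm{G}_L,\ b(L)\sqrt{n\eta}\big).
\end{equation}
The key estimate of this note is that $\phi_L$ decays at a rate which
does not involve the dimension.

\begin{prop}\label{prop:phi}
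For $0<\eta\le1$ we have
$\phi_L(\eta)\le4\eta^{c/\lambda(L)}\,\E\norm{G}_L$.
\end{prop}

We need a form of the Alon-Milman theorem \cite{AM}. The short proof,
included for completeness, combines Talagrand's selection argument
\cite{Tal} with James' blocking.

\begin{lem}\label{lem:AM}
There is an integer $4\le N\le e^{C\lambda(L)}$ such that for all
$x_1,\ldots,x_N\in\Real^n$:
\[
\frac1N\sum_{i=1}^N\norm{x_i}_L\le
\frac18\,\E\Big\Vert\sum_{i=1}^N\eps_ix_i\Big\Vert_L .
\]
\end{lem}
\begin{proof}
Let $m=m(L)$, $s=(m+1)^{32}$ and $N_0=4s^2$. We first claim that
$w:=\E\norm{\sum_{i\le N_0}\eps_ix_i}\ge16\min_i\norm{x_i}$ for any
$N_0$ vectors. By the contraction principle we may assume that all
$\norm{x_i}=1$. Suppose that $w<16$. For $f$ in the dual unit-ball,
Khinchine's inequality gives $\sum|f(x_i)|\le\sqrt{2N_0}\,w$. Let $J$
contain each index independently with probability $N_0^{-1/2}$. By
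symmetrization and the comparison theorem for Rademacher processes
\cite[Theorem 4.12 and its proof]{LT}:
\[
\E\sup_f\sum_{i\in J}|f(x_i)|\le\sqrt2\,w+
2\,\E\sup_f\sum_{i\in J}\eps_i|f(x_i)|\le\sqrt2\,w+2w\le64 .
\]
Since $|J|\ge s$ with probability at least $1/2$, we find $s$ unit
vectors all of whose signed sums have norm at most $256$.

Given $t^2$ vectors of norm at least $1$ whose signed sums have norm at
most $B$, we can produce $t$ such vectors with $\sqrt B$ in place of
$B$. Indeed, split them into $t$ blocks of size $t$. If no block
works, then each block has a signed sum of norm greater than $\sqrt B$,
and we take these sums divided by $\sqrt B$. Five such steps give
$y_1,\ldots,y_{m+1}$ of norm at least $1$ with
$\norm{\sum a_iy_i}\le\frac43\max|a_i|$, as $256^{1/32}<4/3$. If $|a_j|$
is maximal, then
$\norm{\sum a_iy_i}\ge2|a_j|-\frac43|a_j|=\frac23|a_j|$. This
contradicts the definition of $m$ and proves the claim.

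Now take $N=16N_0$ and $w=\E\norm{\sum_{i\le N}\eps_ix_i}$. Every
$\norm{x_i}$ is at most $w$, and by the claim the $N_0$-th largest is
at most $w/16$. So their average is at most $w/16+w/16$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:phi}]
With $N$ as in Lemma \ref{lem:AM} and $\phi=\phi_L$, we will show that:
\begin{equation}\label{eq:rec}
\phi(\eta)\le\tfrac18\,\phi(N\eta)+\phi(N\eta^2).
\end{equation}
Let $A$ be admissible for $\phi(\eta)$, and let $(A_i,G_i)_{i\le N}$ be
independent copies of $(A,G)$. We shrink the $A_i$ one after the other,
so that their covariances fit together under $\Id$. Set $S_0=0$ and:
\[
Q_i=(\Id-S_{i-1})^{1/2},\qquad S_i=S_{i-1}+Q_iA_iA_i^*Q_i .
\]
By induction $0\le S_i\le S_{i-1}+Q_i^2=\Id$. Since $Q_i$ is
independent of $A_i$, we also have $\E S_i\le i\eta\,\Id$. Given the
matrices and the signs, $\sum\eps_iQ_iA_iG_i$ is Gaussian with
covariance $S_N$. Hence by Lemma \ref{lem:AM}:
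\[
\frac1N\sum_{i=1}^N\E\norm{Q_iA_iG_i}\le\frac18\,\E\norm{S_N^{1/2}G}
\le\frac18\,\phi(N\eta).
\]
The remainder $E_i=(\Id-Q_i)A_i$ is a contraction. Using independence
again, and $(\Id-Q_i)^2\le\Id-Q_i^2=S_{i-1}$:
\[
\E E_iE_i^*\le\eta\,\E(\Id-Q_i)^2\le N\eta^2\,\Id .
\]
Thus $\E\norm{E_iG_i}\le\phi(N\eta^2)$, and (\ref{eq:rec}) follows from
$A_i=Q_iA_i+E_i$.

Put $v_j=2^j\phi(N^{-j})$ and $v=\sup_{j\ge0}v_j$. Since $N\ge4$, $v$
is finite by (\ref{eq:trivial}). For $j\ge2$, (\ref{eq:rec}) gives
$v_j\le\frac14v_{j-1}+2^{1-j}v_{2j-1}\le\frac34v$. Therefore
$v=\max(v_0,v_1)\le2\,\E\norm{G}$. As $\phi$ is non-decreasing,
$\phi(\eta)\le4\eta^{1/\log_2N}\,\E\norm{G}$.
\end{proof}

\section{Log-concave and Gaussian Means}\label{sec:mean}

We now show that $\phi_L$ controls the comparison between $X$ and $G$
in both directions.

\begin{prop}\label{prop:comp}
For any isotropic log-concave $X$, convex body $L$ and $T\ge1$:
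\begin{align}
\E\norm{X}_L&\le C\sqrt T\,\sum_{j\ge0}\phi_L(e^{-jT}),\label{eq:up}\\
\E\norm{G}_L&\le C\sqrt T\;\E\norm{X}_L+\phi_L(e^{-T}).\label{eq:down}
\end{align}
\end{prop}

An inequality of the form (\ref{eq:down}), for conditioned Gaussians in
Bobkov's position and with an error term of order
$b(L)\sqrt{ne^{-T}}$, appears in \cite{PP}. It is proved there by
counting exceptional eigenvalues, whereas we need to bound their
spectral projection as an operator.

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Proposition \ref{prop:phi}, for $T=C\lambda(L)$ with $C$ large
enough we have $\phi_L(e^{-jT})\le4\cdot8^{-j}\,\E\norm{G}_L$. Insert
this into (\ref{eq:up}) and (\ref{eq:down}).
\end{proof}

\begin{proof}[Proof of (\ref{eq:up})]
Replacing $X$ by $\sqrt{1-\eta}\,X+\sqrt\eta\,G$ and letting
$\eta\to0$, we may assume that its law is $d\mu=e^{-V}dx$, where $V$ is
smooth and convex with bounded Hessian. Let $P_t$ be the semigroup,
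symmetric in $L_2(\mu)$, of the diffusion
$dZ_t=\sqrt2\,dW_t-\nabla V(Z_t)dt$, $Z_0=x$. The Jacobian
$J_t=\partial Z_t/\partial x$ solves $\dot J_t=-\nabla^2V(Z_t)J_t$, so
it is a contraction.

We claim that for any $F:\Real^n\to\Real^n$ with bounded continuous
Jacobian $F'$, and any $\tau>0$:
\begin{equation}\label{eq:buser}
\int\norm{F-P_\tau F}_L\,d\mu\le\sqrt{2\tau}\;\E\norm{F'(X)G}_L .
\end{equation}
This is a vector-valued form of an inequality of Ledoux \cite{Led}.
Let $g$ be a smooth compactly supported map with values in $L^\circ$.
Integrating by parts:
\[
\int\scalar{F-P_\tau F,g}\,d\mu=\int_0^\tau\!\!\int
\sum_{i=1}^n\scalar{\nabla F_i,\nabla P_tg_i}\,d\mu\,dt .
\]
Bismut's formula (see \cite{ElLi}) states that
$\nabla P_tg_i(x)=\E[g_i(Z_t)\xi_t]$, where
$\xi_t=\frac1{\sqrt2\,t}\int_0^tJ_s^*dW_s$. For fixed $x$, the inner
sum is therefore:
\[
\E\scalar{F'(x)\xi_t,g(Z_t)}\le\E\norm{F'(x)\xi_t}_L
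\le\frac1{\sqrt{2t}}\,\E\norm{F'(x)G}_L,
\]
by Lemma \ref{lem:mart}. Integrating and taking the supremum over $g$
gives (\ref{eq:buser}).

Let $F^t$ be $P_t$ applied to the identity map. Its Jacobian
$\E J_t$ is a contraction at every point. By (\ref{eq:KLS}) and the
spectral theorem, for any $v\in\Real^n$:
\[
\E|(F^t)'(X)^*v|^2=\int|\nabla P_t\scalar{\cdot,v}|^2d\mu
\le e^{-2t/C_P}|v|^2 .
\]
Hence $\E\norm{(F^t)'(X)G}_L\le\phi_L(e^{-2t/C_P})$. Since $X$ is
centered, $F^t\to0$ in $L_2(\mu)$, and so
$F^0=\sum_{j\ge0}(F^{j\tau}-P_\tau F^{j\tau})$. Apply (\ref{eq:buser})
to each term with $\tau=C_PT/2$.
\end{proof}

For (\ref{eq:down}) we need a matrix deviation inequality with no
dimensional prefactor.

\begin{lem}\label{lem:chernoff}
Let $Q_1,\ldots,Q_N$ be independent random symmetric matrices with
$0\le Q_i\le\Id$ and $\E Q_i\ge\beta\,\Id$, where $0<\beta\le1$. Let
$\Pi$ be the spectral projection of $\sum Q_i$ corresponding to
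$[0,\beta N/2]$. Then $\E\Pi\le(1-\beta/10)^{2d}\,\Id$, where
$d=\lfloor\beta^2N/64\rfloor$.
\end{lem}
\begin{proof}
Let $B_i=\Id-Q_i$, and let $S=\sum B_i$ act by multiplication on the
Hilbert space of square-integrable $\Real^n$-valued functions of
$(Q_1,\ldots,Q_N)$. Let $\mathcal H$ be the closed span of the
functions depending on at most $d$ of the $Q_i$, and let $\E_i$ denote
integration in $Q_i$. By the Hoeffding decomposition,
$\sum_i\norm{f-\E_if}_2^2\le d\norm{f}_2^2$ for $f\in\mathcal H$. Also,
$\norm{B_i^{1/2}\E_if}_2^2\le(1-\beta)\norm f_2^2$ by independence. So
for $f\in\mathcal H$ with $\norm f_2=1$, the triangle inequality gives:
\[
\scalar{Sf,f}=\sum_i\norm{B_i^{1/2}f}_2^2
\le\big(\sqrt{(1-\beta)N}+\sqrt d\,\big)^2
\le\big(1-\tfrac{3\beta}8\big)^2N\le\big(1-\tfrac{3\beta}5\big)N .
\]
This bounds the norm of the compression of $S$ to $\mathcal H$. For a
constant unit vector $v$, the functions $v,Sv,\ldots,S^dv$ all lie in
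$\mathcal H$, and so $\norm{S^dv}_2\le((1-3\beta/5)N)^d$. On the other
hand, $|S^dv|\ge((1-\beta/2)N)^d|\Pi v|$ pointwise. Hence
$\E\scalar{\Pi v,v}=\E|\Pi v|^2\le(1-\beta/10)^{2d}$.
\end{proof}

\begin{proof}[Proof of (\ref{eq:down})]
By approximation we may assume that $X$ is bounded. We use Eldan's
stochastic localization, for which the following facts are standard
(e.g.\ \cite[Section 2]{BK}). Let $\theta_t=tX+W_t$, where $W$ is an
independent Brownian motion, and let $a_t$ and $A_t$ be the conditional
mean and covariance of $X$ given $\theta_t$. Then $0\le A_t\le\Id/t$,
the Jacobian of $a_t$ as a function of $\theta_t$ is $A_t$, and
$da_t=A_t\,dB_t$ for a Brownian motion $B$ in the filtration of
$\theta$.

Fix $t\in[1,2]$ and a unit vector $v$, and let
$x=(\E|A_tv|^2)^{1/2}\le1$. The vector $\theta_t$ is log-concave with
covariance $(t^2+t)\Id\le6\,\Id$, so by (\ref{eq:KLS}):
\[
1=\E\scalar{A_tv,v}+\Var\scalar{a_t,v}\le x+6C_Px^2\le7C_Px .
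\]
Thus $A_t^2\le\Id$ and $\E A_t^2\ge\beta\,\Id$ on $[1,2]$, with
$\beta=(7C_P)^{-2}$.

Run $N$ independent copies $(a^i,A^i,B^i)$ of this process, and let
$\Pi_t$ be the spectral projection of $\sum_i(A^i_t)^2$ corresponding
to $[0,\beta N/2]$. By Lemma \ref{lem:chernoff}, we may choose
$N\le CT$ so that $\E\Pi_t\le e^{-T}\Id$ for all $t\in[1,2]$. We fill
in the exceptional directions using one more independent Brownian
motion $B'$:
\[
Z=\sum_{i=1}^N\int_1^2A^i_t\,dB^i_t+\sqrt{\beta N/2}\;Y,\qquad
Y=\int_1^2\Pi_t\,dB'_t .
\]
Since $\sum_i(A_t^i)^2+\frac{\beta N}2\Pi_t\ge\frac{\beta N}2\Id$,
Lemma \ref{lem:mart} gives
$\E\norm Z_L\ge\sqrt{\beta N/2}\,\E\norm G_L$. Each of the $N$
integrals equals $a_2^i-a_1^i$, so by Jensen's inequality its expected
norm is at most $2\E\norm X_L$. Given the $N$ copies, $Y$ is Gaussian
with covariance $\int_1^2\Pi_t\,dt$. This matrix is at most $\Id$ and
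its mean is at most $e^{-T}\Id$, so $\E\norm Y_L\le\phi_L(e^{-T})$.
Altogether:
\[
\E\norm G_L\le\sqrt{8N/\beta}\;\E\norm X_L+\phi_L(e^{-T}).\qedhere
\]
\end{proof}

\section{Small-ball Probabilities}\label{sec:small}

The first inequality of Theorem \ref{thm:3} is obtained by conditioning
$\mu$ on $L$ and applying the following lemma.

\begin{lem}\label{lem:support}
Assume that an isotropic log-concave vector takes its values in the
convex body $L$. Then $\gamma(C\sqrt{\lambda_{-k}(L)}\,L)\ge e^{-Ck}$
for $1\le k\le n$.
\end{lem}
\begin{proof}
Theorem \ref{thm:2} and Markov's inequality give
$\gamma(C\sqrt{\lambda(L)}\,L)\ge1/2$. It remains to treat the
dilation by $C\sqrt{\log(en/k)}$. For $i\ge0$ set:
\[
r_i=4^{-i}\sqrt k,\qquad T_i=\log(4n/r_i^2),\qquad
U_i=C_1\sqrt{T_i}\,L+r_iD_n .
\]
If $C_1$ is large enough, (\ref{eq:down}) and (\ref{eq:trivial}) give
$\E\norm G_{U_i}\le\frac12+\sqrt{ne^{-T_i}}/r_i=1$, so
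$\gamma(2U_i)\ge1/2$. By Lemma \ref{lem:cover} and scaling, $r_iD_n$ is
covered by $2\exp(8k4^{-i})$ translates of:
\[
2^{-i}U_{i+1}\subset2^{-i}C_1\sqrt{T_{i+1}}\,L+r_{i+1}D_n .
\]
Start from $2U_1\subset2C_1\sqrt{T_1}\,L+r_0D_n$, and apply these
coverings for $i=0,\ldots,j-1$, where $j\le k$ is the first index with
$r_j\le1$. Isotropy forces the support function of $L$ to be at least
$1$ on the sphere, so $r_jD_n\subset L$. Hence $2U_1$ is covered by
$2^ke^{11k}$ translates of $sL$, where:
\[
s=1+2C_1\sqrt{T_1}+C_1\sum_{i\ge0}2^{-i}\sqrt{T_{i+1}}
\le C\sqrt{\log(en/k)} .
\]
Anderson's inequality now gives $\gamma(sL)\ge2^{-k-1}e^{-11k}$.
\end{proof}

\begin{proof}[Proof of the first inequality of Theorem \ref{thm:3}]
Let $\nu$ be $\mu$ conditioned on $L$, and let $\Sigma$ be its
covariance. Lemma \ref{lem:support} applies to $\Sigma^{-1/2}L$, and
$\lambda_{-k}$ is a linear invariant, so
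$\gamma_\Sigma(sL)\ge e^{-Ck}$ for $s=C\sqrt{\lambda_{-k}(L)}$.

Set $\kappa=2\pi eC_0^2$, and let $\Sigma'$ be obtained from
$\kappa\Sigma$ by truncating its eigenvalues at $1$. Let $F$ be spanned
by the eigenvectors of $\kappa\Sigma$ with eigenvalue less than $1$,
and let $d=\dim F$. By the slicing theorem for the marginal of $\mu$ on
$F$, the marginal of $\nu$ on $F$ has density at most $C_0^d/\mu(L)$.
By (\ref{eq:ent}) (or trivially if $d=0$):
\[
\mu(L)\le\kappa^{d/2}(\det\Sigma|_F)^{1/2}=(\det\Sigma')^{1/2}.
\]
Using (\ref{eq:dens}) and $\Sigma'\le\kappa\Sigma$, we conclude that:
\[
\gamma(\sqrt\kappa\,sL)\ge\mu(L)\,\gamma_{\Sigma'}(\sqrt\kappa\,sL)
\ge\mu(L)\,\gamma_\Sigma(sL)\ge e^{-Ck}\mu(L).\qedhere
\]
\end{proof}

For the second inequality we will apply (\ref{eq:up}) to a body of the
form $L+rD_n$. We have no control over the cubical sections of this
body, so some preparation is needed.

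Let $\Sigma_L$ be the covariance of $\gamma$ conditioned on $L$, and
set $\delta(L)=\tr(\Id-\Sigma_L)$. This is the derivative at $t=0$ of
$\log\gamma(e^tL)$, a concave function of $t$ by the B-theorem of
Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}. Hence:
\begin{equation}\label{eq:B}
\gamma(sL)\le s^{\delta(L)}\gamma(L)\qquad\forall s>0 .
\end{equation}
(For earlier uses of the B-theorem in small-ball estimates, see
\cite{KV}.) By Caffarelli's contraction theorem \cite{Caf}, the
conditioned measure is the law of $\Psi(G)$, where $\Psi$ is Lipschitz
and its Jacobian is a.e.\ symmetric with $0\le\Psi'\le\Id$. The
Gaussian Poincar\'e inequality gives $\Sigma_L\le\E\Psi'(G)^2$, and
therefore:
\begin{equation}\label{eq:caf}
0\le\E(\Id-\Psi'(G))^2\le\Id-\E\Psi'(G)^2\le\Id-\Sigma_L .
\end{equation}
Applying it again to the centered vector $G-\Psi(G)$ gives
$\E|G-\Psi(G)|^2\le\delta(L)$. Since $\Psi(G)\in L$:
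\begin{equation}\label{eq:near}
\E\norm G_{L+\sqrt hD_n}\le2\qquad\forall h\ge\delta(L).
\end{equation}
We also recall the Maurey-Pisier inequality \cite[Theorem 2.2]{Pis}:
$\E\norm{f(G)-\E f(G)}\le\frac\pi2\E\norm{f'(G)G'}$ for any Lipschitz
map $f$ and any norm, where $G'$ is an independent copy of $G$. With
$f(x)=x-\Psi(x)$ and (\ref{eq:caf}), it yields:
\begin{equation}\label{eq:MP}
\Sigma_L\ge(1-\eta)\Id\quad\Longrightarrow\quad
\E\norm G_L\le1+\tfrac\pi2\,\phi_L(\eta).
\end{equation}

\begin{lem}\label{lem:H}
Let $L$ be a convex body and let $h\ge\max(\delta(L),1)$. Then there is
a subspace $H$ with $\codim H\le he^{C\lambda(L)}$ and
$\E\norm{P_HG}_L\le2$.
\end{lem}
\begin{proof}
Write $\lambda,\delta,\Sigma$ for $\lambda(L),\delta(L),\Sigma_L$, and
$g(H)=\gamma_H(L\cap H)$, with $g(\{0\})=1$. We first find a section
whose measure is not too small. By Theorem \ref{thm:2}, applied to
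$\Sigma^{-1/2}\Psi(G)$ and $\Sigma^{-1/2}L$, we have
$\gamma_\Sigma(sL)\ge1/2$ for $s=C\sqrt\lambda$. So (\ref{eq:B}) and
(\ref{eq:dens}) give:
\[
\gamma(L)\ge\tfrac12s^{-\delta}(\det\Sigma)^{1/2}.
\]
Let $F$ be spanned by the eigenvectors of $\Sigma$ with eigenvalue less
than $1/2$. Then $d=\dim F\le2\delta$, and
$\det\Sigma|_{F^\perp}\ge e^{-2\delta}$ since $\log x\ge-2(1-x)$ on
$[\frac12,1]$. The density of $P_F\Psi(G)$ is maximal at the origin,
where it equals $(2\pi)^{-d/2}g(F^\perp)/\gamma(L)$. By
(\ref{eq:ent}):
\[
g(F^\perp)\ge e^{-d/2}(\det\Sigma|_F)^{-1/2}\gamma(L)
\ge\tfrac12e^{-2\delta}s^{-\delta}\ge e^{-C\lambda h}.
\]

Next, fix $0<\eta\le1/9$, and let $H$ maximize
$\log g(H)-\eta\codim H$ among all subspaces. Comparing with $F^\perp$
and using $g\le1$, we get $\codim H\le2h+C\lambda h/\eta$. The estimate
on $P_HG$ is trivial if $H=\{0\}$, so assume otherwise. For a unit
vector $\theta\in H$, consider the law of $\scalar{\cdot,\theta}$ under
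$\gamma_H$ conditioned on $L\cap H$, and let $w$ be its density with
respect to the standard Gaussian measure $\gamma_\Real$. By Anderson's
inequality and the maximality of $H$:
\[
w\le w(0)=g(H\cap\theta^\perp)/g(H)\le e^\eta .
\]
Hence $\int(1-w)_+^2d\gamma_\Real\le\int(1-w)_+d\gamma_\Real
=\int(w-1)_+d\gamma_\Real\le e^\eta-1$, and by Cauchy-Schwarz:
\[
1-\int t^2w\,d\gamma_\Real\le\int t^2(1-w)_+d\gamma_\Real
\le\sqrt{3(e^\eta-1)}\le3\sqrt\eta .
\]
This means that $\Sigma_{L\cap H}\ge(1-3\sqrt\eta)\Id$ on $H$. Since
$\lambda(L\cap H)\le\lambda$, (\ref{eq:MP}) and Proposition
\ref{prop:phi}, applied inside $H$, give:
\[
\E\norm{P_HG}_L\le1+2\pi(3\sqrt\eta)^{c/\lambda}\,\E\norm{P_HG}_L .
\]
Choosing $\eta=e^{-C\lambda}$ makes the last coefficient at most $1/2$,
and both assertions follow.
\end{proof}

\begin{proof}[Proof of the second inequality of Theorem \ref{thm:3}]
Set $\lambda=\lambda(L)$, $\delta=\delta(2L)$, $h=\max(\delta,k)$ and
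$U=2L+\sqrt hD_n$. Let $H$ be given by Lemma \ref{lem:H} for $2L$. If
$A$ is admissible for $\phi_U(\eta)$, $\eta\le1$, then:
\[
\E\norm{AG}_U\le\E\norm{P_HAG}_{2L}+\frac{\E|P_{H^\perp}AG|}{\sqrt h}
\le8\eta^{c/\lambda}+\sqrt{\eta e^{C\lambda}} .
\]
Here we applied Proposition \ref{prop:phi} inside $H$ to the matrix
$(P_HAA^*P_H)^{1/2}$. By (\ref{eq:trivial}) and (\ref{eq:near}), we
also have $\phi_U(\eta)\le\min(2,\sqrt{\eta n/k})$. The first bound
shows that $\sum_{j\ge0}\phi_U(e^{-jT})\le C$ for $T=C\lambda$ (using
$\phi_U(1)\le2$), and the second shows the same for $T=\log(en/k)$. By
(\ref{eq:up}) and Markov's inequality, $\mu(sU)\ge1/2$ for
$s=C\sqrt{\lambda_{-k}(L)}$.

By Lemma \ref{lem:cover}, $U$ is covered by $e^{h/2}/\gamma(2L)$
translates of $6L$. Also, (\ref{eq:B}) for $2L$ gives
$\gamma(2L)\ge2^\delta\gamma(L)$. By Anderson's inequality:
\[
\mu(6sL)\ge\tfrac12e^{-h/2}\gamma(2L)
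\ge\tfrac12e^{-(k+\delta)/2}2^\delta\gamma(L)
\ge\tfrac12e^{-k/2}\gamma(L).\qedhere
\]
\end{proof}

\section{Dual Mixed Volumes}\label{sec:dmv}

For a random vector $Y$ write $I_p(Y)=(\E\norm Y_L^p)^{1/p}$, and let
$Y_K$ be uniformly distributed in $K$. In polar coordinates,
$\V_{-p}(L,K)=\frac{n+p}n\int_K\norm x_L^p\,dx$ for $p>-n$, and so:
\[
R_p(L,K)=I_p(Y_K)/I_p(Y_D).
\]
By Borell's lemma and Gu\'edon's extension of it \cite{Gue}, any
log-concave $Y$ satisfies:
\begin{equation}\label{eq:low}
I_p(Y)\simeq I_1(Y)\qquad(-1/2\le p\le2).
\end{equation}
If $x_0$ maximizes $\norm{\cdot}_L$ on $K$, then this norm is at least
$\frac12\norm{x_0}_L$ on $\frac34x_0+\frac14K\subset K$. Therefore:
\begin{equation}\label{eq:high}
I_p(Y_K)\simeq I_n(Y_K)\qquad(p\ge n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Rescale $K$ so that $X=Y_K$ has covariance $\Id$. Since $L_K\simeq1$,
the radius of $D$ is $\rho\simeq\sqrt n$. Let $G_{n+2}$ be a standard
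Gaussian in $\Real^{n+2}$. Polar integration gives:
\[
I_p(Y_D)^p=\tfrac n{n+p}\,\rho^pM_p(L)^p,\qquad
I_p(G)^p=\tfrac n{n+p}\,\E|G_{n+2}|^pM_p(L)^p .
\]
Since $(\E|G_{n+2}|^p)^{1/p}\simeq\sqrt n$ for $|p|\le n$, we obtain:
\begin{equation}\label{eq:R}
R_p(L,K)\simeq I_p(X)/I_p(G)\qquad(-n<p\le n).
\end{equation}
By (\ref{eq:low}) and (\ref{eq:high}), only the ranges $1\le p\le n$
and $-n<p\le-1/2$ need to be considered.

Let $1\le p\le n$ and $b=b(L)$. As
$\norm x_L\ge b|\scalar{x,\theta}|$ for some unit vector $\theta$, we
have $I_p(X)\ge cb$ and $I_p(G)\ge c\sqrt p\,b$. Gaussian
concentration, the exponential concentration implied by (\ref{eq:KLS}),
and Theorem \ref{thm:2} give:
\begin{align*}
I_p(G)&\le I_1(G)+C\sqrt p\,b\le C\big(\sqrt{\lambda(L)}+\sqrt p\,\big)I_p(X),\\
I_p(X)&\le I_1(X)+Cp\,b\le C\big(\sqrt{\lambda(L)}+\sqrt p\,\big)I_p(G).
\end{align*}

Let $p=-k$ with $1/2\le k<n$, and let $\mu$ be the law of $X$. Apply
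Theorem \ref{thm:3} with parameter $\max(k,1)$ to each dilate $rL$.
With $s=C\sqrt{\lambda_{-k}(L)}$:
\[
\E\norm X_L^{-k}=k\int_0^\infty\frac{\mu(rL)}{r^{k+1}}\,dr
\le e^{Ck}k\int_0^\infty\frac{\gamma(srL)}{r^{k+1}}\,dr
=(e^Cs)^k\,\E\norm G_L^{-k}.
\]
The same holds with $X$ and $G$ interchanged, which proves the bounds
on $R_p$.

Finally, if $K\subset L$ then $(\V_{-p}(L,K)/\Vol(K))^{1/p}\le1$ for
either sign of $p$. When $D=D_n$ this reads $R_p(L,K)\le1/M_p(L)$,
giving the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
For $\alpha=0,1,2$, let $\xi^\alpha$ have independent symmetric
coordinates of variance $1$, which are respectively uniform, Gaussian
and two-sided exponential. The vector $\sqrt2\,\xi^2$ has the law of
$\zeta Y_{B_1^n}$, where $\zeta$ is an independent Gamma variable of
parameter $n+1$, and $(\E\zeta^p)^{1/p}\simeq n$ for $|p|\le n$. So by
(\ref{eq:R}), for any $L$ and $-n<p\le n$:
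\[
R_p(L,B_\infty^n)\simeq I_p(\xi^0)/I_p(\xi^1),\qquad
R_p(L,B_1^n)\simeq I_p(\xi^2)/I_p(\xi^1).
\]
We use the standard estimates, valid for $p,q\ge1$:
\begin{align*}
\big(\E\max_{i\le j}|\xi^\alpha_i|^p\big)^{1/p}
&\simeq(p+\log j)^{\alpha/2},\\
\E\norm{(\xi^\alpha_i)_{i\le j}}_q
&\simeq j^{1/q}\min(q,\log(ej))^{\alpha/2}.
\end{align*}

For the first assertion we may assume that $1\le p\le n$, by
(\ref{eq:low}) and (\ref{eq:high}). Complete the vectors in
(\ref{eq:cube}), with $m=m(L)$, to a basis. As $\eta\to0$, the norms
$\norm{\sum_{i\le m}x_iu_i+\eta\sum_{i>m}x_iu_i}_L$ converge to a
seminorm within a factor $2$ of $\max_{i\le m}|x_i|$. For small $\eta$,
the corresponding unit-ball $L'$ therefore satisfies
$I_p(\xi^\alpha)\simeq\lambda_p(L)^{\alpha/2}$, as required.

Now let $L=B_q^n$, $p=-k$ and $r=\min(q,\log(en/k))$. By
(\ref{eq:lambda}), $\lambda_{-k}(L)\le Cr$. If $k>n/4$ then
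$\lambda_{-k}(L)\simeq1$, and the claim follows from Theorem
\ref{thm:1}. Otherwise, choose $d=\lceil2k\rceil$ disjoint blocks of
$j=\lfloor n/d\rfloor$ coordinates. By the Arithmetic-Geometric means
inequality, $\norm x_q$ is at least $d^{1/q}$ times the geometric mean
of the norms of the blocks. Using independence, and (\ref{eq:low}) with
exponent $-k/d\ge-1/2$:
\[
I_{-k}(\xi^\alpha)\ge c\,d^{1/q}\,\E\norm{(\xi_i^\alpha)_{i\le j}}_q
\ge c\,n^{1/q}r^{\alpha/2}.
\]
On the other hand $I_{-k}(\xi^0)\le\sqrt3\,n^{1/q}$, and hence
$I_{-k}(\xi^1)\le C\sqrt r\,n^{1/q}$ by Theorem \ref{thm:1}. Both
estimates follow.
\end{proof}

\section{Applications}\label{sec:app}

Let us verify (\ref{eq:lambda}). Clearly $m=m(L)\le n$. The constant
$C_q(X_L)$ is the least one for which
$(\sum\norm{x_i}^q)^{1/q}\le C_q(\E\norm{\sum\eps_ix_i}^2)^{1/2}$
always holds. Testing on the vectors in (\ref{eq:cube}) gives
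$m^{1/q}\le2C_q(X_L)$. Lastly, $\ell_\infty^m$ contains
$\ell_1^{\lfloor\log_2m\rfloor}$ isometrically, so
$T_2(X_L)\ge c\sqrt{\lambda(L)}$.

\begin{proof}[Proof of the Mean Norm/Width Corollary]
The bounds on $M(K)$ follow from Theorem \ref{thm:1} with $L=K$ and
from (\ref{eq:lambda}). For $M^*(K)$ we follow Bizeul, who proved in
\cite[Theorem 1.3]{Biz} that any centered convex body satisfies
$(\E\norm G_{K^\circ})^2\le2n\,\E\norm{Y_K}_{K^\circ}$. Dilate $K$, by
a factor of order $\sqrt n$, so that $Y_K$ has covariance $\Id$.
Theorem \ref{thm:2} for $L=K^\circ$ then gives
$\E\norm G_{K^\circ}\le Cn\sqrt{\lambda(K^\circ)}$. Since
$\E\norm G_{K^\circ}\simeq\sqrt n\,M^*(K)$, scaling back completes the
proof.
\end{proof}

We record three cases. The second concerns the class studied by Junge
in connection with the slicing problem (see \cite{EM}).

\begin{cor}
Let $K$ be an isotropic convex body with $\Vol(K)=\Vol(D_n)$.
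\begin{enumerate}
\item If $X_K$ is a subspace of the Schatten class $S_p$,
$1\le p<\infty$, then $M(K)\le C\sqrt p$.
\item If $X_K$ is a subspace of a quotient of $L_p$, $1<p\le2$, then
$M(K)\le C\sqrt{\log p^*}$, where $p^*=p/(p-1)$.
\item For any $q,r\ge2$:
\[
M(K)M^*(K)\le C\sqrt{q\log(2C_q(X_K))}\,\sqrt{r\log(2C_r(X_K^*))}.
\]
\end{enumerate}
\end{cor}
\begin{proof}
The space $S_p$ has cotype $\max(p,2)$ with a universal constant
\cite{TJ}. A quotient $Y$ of $L_p$, $1<p\le2$, satisfies
$C_2(Y)\le CT_2(Y^*)\le C\sqrt{p^*}$. Now use (\ref{eq:lambda}) and the
Mean Norm/Width Corollary.
\end{proof}

A dimension-free bound as in (3), in the $\ell$-position, is also a
consequence of the recently announced solution of the cotype-cotype
conjecture \cite{OAI}. The estimate above is explicit, holds in the
isotropic position, and makes no use of $K$-convexity.

\end{document}
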